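# Synchronization Error of Strange Nonchaotic Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of a quasiperiodically driven system on a strange nonchaotic attractor synchronize when their drives are in phase. We determine the error when they are not. For smooth phase oscillators, at almost every frequency and bias with one attractor and one repeller, a phase offset $\delta$ gives a mean error asymptotic to $(K/\lambda_+)|\delta|\ln(1/|\delta|)$. Here $\lambda_+$ is the Lyapunov exponent of the repeller, and $K$ is an even integer that is positive exactly when the attractor is strange. A typical bias mismatch obeys the same law, with $K$ replaced by the derivative of the rotation number. Neither analyticity nor strong forcing is assumed. For the Harper map the constant is explicit, and the law holds at every Diophantine frequency.

---

Two copies of a nonlinear system under a common drive can lock together if their conditional Lyapunov exponents are negative [1]. Ramaswamy [2] pointed out that quasiperiodically driven systems on a strange nonchaotic attractor (SNA) [3] do so without further coupling, and proposed the shared signal as a carrier for communication. In his simulations of a driven SQUID, the agreement survived errors in the parameters, apart from short bursts, but was easily spoilt by errors in the drive. The dependence of the error on the mismatch was left open.

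Later work has established when this synchronization occurs, but not, to our knowledge, the law by which it degrades. A continuous attracting graph is smooth [4], whereas an SNA is sensitive to the phase [5]. Multiscale analysis gives a unique attractor and repeller on parameter sets of positive measure, for particular strongly forced families [6–8]. For linear cocycles, the invariant directions have Hölder or weaker moduli of continuity in measure [9]. Most recently, Ge and Jitomirskaya [10] have counted the phases at which a typical energy is an eigenvalue of an analytic Schrödinger operator. This report derives the exact asymptotics of the error for general nonlinear phase oscillators.

Consider such an oscillator, sampled once per period of one of its two driving tones:

$$\theta_{n+1}=\theta_n+\alpha,\qquad x_{n+1}=F(\theta_n,x_n;\mu).\tag{1}$$

Both variables lie on $\mathbb T=\mathbb R/\mathbb Z$, with distance $d$, and $x$ is lifted to $\mathbb R$ when turns are counted. We assume that $F$ is periodic in $\theta$, that $F(\theta,x+1;\mu)=F(\theta,x;\mu)+1$, and that $\partial_xF>0$ and $\partial_\mu F>0$. The function $F$ may also depend on $\alpha$, and is $C^2$ in all four arguments. For irrational $\alpha$ the rotation number $\rho(\mu)=\lim x_n/n$ is the same for all orbits [11], and is nondecreasing in the bias $\mu$.

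The regime of synchronization is the following.

**(S)** Equation (1) has exactly two ergodic invariant probability measures. They are carried by measurable graphs $x=\varphi(\theta)$ and $x=\psi(\theta)$, with Lyapunov exponents $-\lambda_-<0$ and $\lambda_+>0$.

The attractor $\varphi$ is *strange* if it does not agree almost everywhere with a continuous function. Condition (S) is the situation found in [7,8]. By the Oseledets theorem it also holds whenever the maps are Möbius and the exponent is nonzero. An example is the overdamped Josephson junction,

$$\dot x=\mu-\beta\sin2\pi x+q_1\sin\omega_1t+q_2\sin(\omega_2t+2\pi\theta),\qquad\alpha=\omega_2/\omega_1.\tag{2}$$

A mismatched copy of Eq. (1) obeys

$$y_{n+1}=F(\theta_n+\delta,y_n;\mu+\eta).\tag{3}$$

Here $\delta$ is an error in the relative phase of the tones. A common delay of both tones only shifts the output in time.

To define the error, write $f_p^{s,t}$ for the map from time $s$ to time $t$. The parameter $p=(\theta,\mu')$ lists the phase at time $0$ and the bias. Let $Q_k$ be the closed set of biases $\mu'$ for which

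$$\iiint d\big(f_p^{0,n}(x),f_p^{0,n}(x')\big)\,dx\,dx'\,d\theta\le ke^{-n/k}\qquad(n\ge0).\tag{4}$$

One step changes the density of $x$ by a bounded factor. So for $\mu'\in Q_k$, the mean distance between $f_p^{-n-1,0}(x)$ and $f_p^{-n,0}(x')$ is at most $Ce^{-n/k}$. These maps therefore converge in mean to an invariant graph $\varphi_{\mu'}$, with

$$\xi_n(p):=\int d\big(f_p^{-n,0}(x),\varphi_{\mu'}(\theta)\big)dx,\qquad\int\xi_n\,d\theta\le Ce^{-n/k}.\tag{5}$$

If an arc of length $l$ at time $-n$ ends within $\sigma$ of a point $y$ at time $0$, averaging over the arc gives

$$d(\varphi_{\mu'}(\theta),y)\le\sigma+\xi_n(p)/l.\tag{6}$$

By Eq. (5), $\varphi_{\mu'}$ attracts almost every orbit. Thus for $\mu,\mu+\eta\in Q_k$ and almost all initial conditions, the time average of $d(x_n,y_n)$ equals

$$\mathcal E(\delta,\eta)=\int d\big(\varphi_{\mu+\eta}(\theta+\delta),\varphi_\mu(\theta)\big)\,d\theta.\tag{7}$$

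**Theorem.** *For almost every pair $(\alpha,\mu)$ at which* (S) *holds, the following are true.*

*(a) The bias $\mu$ belongs to some $Q_k$ and is a Lebesgue density point of it. In particular, matched copies synchronize exponentially fast in mean.*

*(b) There are an even integer $K\ge0$ and nonzero numbers $\nu_1,\dots,\nu_K$, half of them positive, with $\sum|\nu_i|=\rho'(\mu)$, such that*

$$\mathcal E(\delta,\eta)=\frac1{\lambda_+}\Big(\sum_{i=1}^K|\delta+\nu_i\eta|+o(h)\Big)\ln\frac1h\tag{8}$$

*as $h=|(\delta,\eta)|\to0$ with $\mu+\eta\in Q_k$.*

*(c) If $\varphi$ is strange, then $K\ge2$. Otherwise $K=0$ and $\varphi$ is Lipschitz.*

On an SNA, therefore,

$$\mathcal E(\delta,0)\sim\frac K{\lambda_+}|\delta|\ln\frac1{|\delta|},\qquad\mathcal E(0,\eta)\sim\frac{\rho'(\mu)}{\lambda_+}|\eta|\ln\frac1{|\eta|}.\tag{9}$$

The mechanism is as follows. Attractor and repeller cross along $K$ critical orbits. At $j$ steps after a crossing, $\varphi$ has a spike that makes one full turn over a phase interval of width about $e^{-\lambda_+j}$. Each spike wider than $|\delta|$ contributes $|\delta|$ to the error, and narrower ones contribute little.

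The proof adapts several known ideas. We bound resonances by increments of the rotation number, a dynamical form of Wegner's estimate [12]. We remove double resonances by varying the frequency, as in [13]. Our critical orbits are the sink-source orbits of [7], and resemble the critical points of [14]. Exponentially narrow resonances play a similar role in the time-delay statistics of disordered wires [15].

We work in a compact parameter rectangle and rescale $\mu$ so that $\partial_\mu F\ge1$. Let $\Lambda\ge1$ bound $|\ln\partial_xF|$, and put $\lambda=\min(\lambda_+,\lambda_-)$. The constants $C,c>0$ depend on the system and on $k$. A *window* is an interval of times, and times are rounded to integers. The *profile* of an orbit is $S_t=\ln\partial_xf_p^{0,t}$, $t\in\mathbb Z$. All $o(\cdot)$ terms are uniform in the phases, orbits and times concerned.

Say that $[0,n]$ has an *$\eta$-slip*, and write $\theta\in R(n,\eta)$, if

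$$f^{0,n}_{\theta,\mu+\eta}(x)\ge f^{0,n}_{\theta,\mu-\eta}(x)+1\quad\text{for every }x.\tag{10}$$

By monotonicity, a slip persists when the window or $\eta$ is enlarged, and slips in disjoint windows add. It also persists under changes $\delta_1,\delta_2,\delta_3$ of $\theta,\alpha,\mu$, provided $\eta$ is increased by $C(|\delta_1|+n|\delta_2|+|\delta_3|)$.

Besides (S), the proof uses only three conditions.

**(D)** $d(j\alpha,0)\ge cj^{-\tau}$ for some $\tau$ and all $j\ge1$.

**(R)** $\rho$ is differentiable at $\mu$, and $\mu$ is a density point of every $Q_k$ that contains it.

**(N)** For some $D\ge2$ and all large $j$, no $\theta$ has both $\theta$ and $\theta+j\alpha$ in $R(\lfloor j^{1/D}\rfloor,j^{-D})$.

By (R), there is a $P$ with $\rho(\mu+\eta)-\rho(\mu-\eta)\le P\eta$ for $0<\eta\le1/P$. A typical phase orbit contains disjoint slipping windows with frequency at least $|R(n,\eta)|/n$, and each adds a turn. Hence

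$$|R(n,\eta)|\le nP\eta.\tag{11}$$

Likewise $|J|\le P\eta$ for any arc $J\subset R(n,\eta)$ whose first $n$ rotates are disjoint. The $\eta$-neighbourhood of $R(n,\eta)$ lies in $R(n,C\eta)$. So Eq. (11) also shows that $R(n,\eta)$ is covered by $CPn$ arcs of length $2\eta$.

**Lemma 1.** *Conditions* (D), (R) *and* (N) *hold for almost every $(\alpha,\mu)$.*

*Proof.* Condition (D) holds for almost every $\alpha$. For each irrational $\alpha$, (R) holds for almost every $\mu$ by Lebesgue's theorems.

Fix $\mu$ and $P$. Let $X_j$ be the set of irrational $\alpha$ that obey the above bound on $\rho$ and violate (N) at $j$ with $D=10$. Put $n=\lfloor j^{1/10}\rfloor$. Take a frequency interval $J$ of length $l\in[j^{-2},j^{-1}]$ that contains some $\alpha_0\in X_j$.

For every $\alpha\in J$, the set $R(n,j^{-10})$ lies in the set $R(n,Cnl)$ of $\alpha_0$, and hence in $Cn$ fixed arcs of length $Cnl$. If $\alpha\in X_j\cap J$, then $j\alpha$ is a difference of two points of these arcs. So $X_j\cap J$ is covered by $Cn^2$ intervals of length $Cnl/j$.

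Applying this twice, starting from $l=1/j$, gives $|X_j|\le C(n^3/j)^2\le Cj^{-7/5}$. The Borel–Cantelli lemma and Fubini's theorem finish the proof. ∎

A *splitting* $(A,B)$ is a partition of the circle into two arcs at one time, carried to all other times by the dynamics.

**Lemma 2.** *Let $s<t\le t'<s'$, and let $(A,B)$ and $(A',B')$ be splittings. Suppose that $B$ at time $s$, $A$ at time $t$, $B'$ at time $t'$ and $A'$ at time $s'$ all have length at most $\eta$. If $A\cap B'\ne\emptyset$, then $[s-1,s']$ has a $2\eta$-slip.*

*Proof.* Start orbits $y^\pm$ with biases $\mu\pm2\eta$ from the same point at time $s-1$. Each step displaces them by at least $2\eta$ from the unperturbed image. So at time $s$, some lift of $A$ has its lower end below $y^+$ and its upper end above $y^-$.

Lift an orbit $z\in A\cap B'$ into it. From time $t$ onward, $y^+\ge z+\eta$ and $y^-\le z-\eta$. Thus $y^\pm$ enclose a lift of $B'$ at time $t'$. This lift has length at least $1-\eta$ at time $s'$, and the last displacement gives $y^+-y^-\ge1$. ∎

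Call a window $[s,s']$ *$\Delta$-regular* if each of its times $t$ has a splitting $(A_t,B_t)$ with

$$\begin{aligned}|S_j-S_t+\lambda_-(j-t)|&\le\Delta&&\text{on }A_t,\quad t\le j\le s',\\|S_t-S_j-\lambda_+(t-j)|&\le\Delta&&\text{on }B_t,\quad s\le j\le t.\end{aligned}\tag{12}$$

In these ranges, the lengths at time $j$ satisfy

$$|A_t|\le e^{\Delta-\lambda_-(j-t)},\qquad|B_t|\le e^{\Delta-\lambda_+(t-j)}.\tag{13}$$

Every profile on such a window is within $O(\Delta+1)$ of a *tent*, which rises with slope $\lambda_+$ and then falls with slope $-\lambda_-$. The peak is at the first $t$ for which the orbit lies in $A_t$, or at $s'$ if there is none. Lengthening the window by $w$ steps adds $O(w)$ to $\Delta$.

**Lemma 3.** *For every $\theta$ and $|\mu'-\mu|\le N^{-D-1}$, every window of length $N$ is the union of two $o(N)$-regular windows with a common endpoint.*

*Proof.* Fix $0<\epsilon<\lambda/2$. Given $m$, call a time $t$ *good* if some splitting $(A,B)$ has $|S_{t+m}-S_t+\lambda_-m|\le\epsilon m$ on $A$ and $|S_t-S_{t-m}-\lambda_+m|\le\epsilon m$ on $B$.

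We first show the following for any $\kappa>0$ and almost every $\theta'$: once $m$ is large, time $0$ is good for all $p$ within $2e^{-\kappa m}$ of $p'=(\theta',\mu)$.

Let $x_j=\varphi(\theta'+j\alpha)$ and $a_j=e^{\epsilon/3}\partial_xF(\theta'+j\alpha,x_j;\mu)$. Choose $\sigma$ so that $\ln\partial_xF$ changes by less than $\epsilon/3$ when its arguments change by at most $\sigma$. The distance $e_j$ from $x_j$ of an orbit with parameter $p$ obeys

$$e_{j+1}\le a_je_j+C|p-p'|\tag{14}$$

while $e_j\le\sigma$. By Birkhoff's theorem, $\ln a_j$ has a negative average. Hence products of consecutive $a_j$ with $0\le j\le m$ are at most $e^{o(m)}$. There are also arbitrarily late times $j_0$ for which all products $a_{j_0}\cdots a_j$ are at most $1$.

For $p=p'$, a neighbourhood of $x_0$ therefore shrinks to a point. The ends of the union of all shrinking arcs about $\varphi$ are measurable invariant graphs. This union excludes $\psi$, because $d(\varphi,\psi)$ does not tend to zero along a typical orbit. By (S), both ends equal $\psi$.

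Choose a splitting with $\varphi$ interior to $A$ and $\psi$ interior to $B$. Take $j_0$ so late that $|A|<\sigma/4$ at that time. For large $m$, continuity gives $e_{j_0}\le\sigma/2$ on $A$. Equation (14) then gives $e_j\le\sigma/2+e^{-\kappa m+o(m)}\le\sigma$ up to time $m$. So $S_m$ differs from its value along $\varphi$ by at most $2\Lambda j_0+\epsilon m/3$. This proves the estimate on $A$, and time reversal proves it on $B$.

Now take $m=\lceil2(D+1)\lambda^{-1}\ln N\rceil$ and $n=\lfloor N^{1/(2D)}\rfloor$. By (D), any $\lfloor n/8\rfloor$ consecutive phases have discrepancy at most $N^{-2\beta}$, for some $\beta\in(0,1)$ [16]. Cut $\mathbb T$ into $\lceil N^\beta\rceil$ equal arcs, and fix $\kappa$ with $e^{-\kappa m}\ge N^{-\beta}$. All but a fraction $o(1)$ of these arcs consist of good phases. Hence good times fill a fraction $1-o(1)$ of every run of $\lfloor n/8\rfloor$ times.

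By (N), the times in our window whose phases lie in $R(n,N^{-D})$ are within $\sqrt N$ of one another. Delete an interval containing them. Trim $n$ steps from each end of the remaining stretches, of which there are at most two, and discard any stretch shorter than $n$.

Within a stretch, an orbit in $A$ at a good time $t_1$ is in $A$ at every good time $t_2\ge t_1+2m$. For $t_2-t_1\le n/2$, a violation would give an $N^{-D}$-slip at $\mu$ by Lemma 2, applied at times $t_1\mp m$ and $t_2\mp m$. Larger gaps are bridged by a chain of good times.

For $(A_t,B_t)$, take the splitting of a good time in the stretch within $n$ of $t$. The identity

$$S_j-S_t=\frac1m\sum_{i=t}^{j-1}(S_{i+m}-S_i)+O(m)$$

and its backward version give Eq. (12) with $\Delta=\epsilon N+o(N)$. Restoring the deleted times costs $O(\sqrt N)$, and $\epsilon$ was arbitrary. ∎

Part (a) now follows. Divide $[0,n]$ at a time $t_0$ by Lemma 3, and fix a small $\gamma>0$. If $t_0$ is within $\gamma n$ of an end, the whole window is $C\gamma n$-regular. Then $A_{n/2}$ has length at least $1-e^{-cn}$ at time $0$, and at most $e^{-cn}$ at time $n$.

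Otherwise the same is true of $A_{t_0/2}$, unless it meets $B_{(t_0+n)/2}$. In that case Lemma 2 gives an $e^{-cn}$-slip, and by Eq. (11) such phases have measure at most $Cne^{-cn}$. So Eq. (4) holds for some $k$, and (R) gives the density statement. Since $\varphi$ attracts almost every orbit, $\varphi_\mu=\varphi$.

We turn to the crossings. An orbit has a *valley of width $w$* at time $0$ if $S_i\ge0$ for $|i|\le w$. Let $\mathcal C$ be the compact set of phases that carry a valley of infinite width. Put $\Gamma=2(\lambda_++\lambda_-)/\lambda$.

**Lemma 4.** *Fix $\gamma>0$ and let $|\mu'-\mu|\le e^{-\sqrt N}$. If some orbit has $S_i\ge-1$ for $|i|\le\gamma N$, then $[-N,0]$ and $[0,N]$ are $o(N)$-regular. If $\gamma\ge\Gamma$, this orbit also satisfies $S_i=\lambda_+i+o(N)$ and $S_{-i}=\lambda_-i+o(N)$ for $0\le i\le N$, and $[-N-1,N]$ has an $e^{-\lambda N/3}$-slip at $\mu'$.*

*Proof.* Divide $[-N,N]$ at $t_0$ by Lemma 3, and let $w=\min(|t_0|,\gamma N)$. On $[-w,w]$ the profile is close to a tent, so $\min(S_{-w},S_w)\le-\lambda w+o(N)$. Hence $t_0=o(N)$, which proves the first claim.

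For the second, apply this to $[-\Gamma N,\Gamma N]$. The tent on $[0,\Gamma N]$ ends above $-o(N)$, so it rises for at least $2N-o(N)$ steps. The past is symmetric. The orbit thus lies in $A_{-N/2}\cap B_{N/2}$, and Lemma 2 with Eq. (13) gives the slip. ∎

Fix $\zeta\in\mathcal C$ and a corresponding *critical orbit* $x_i^*$, and put $p_*=(\zeta,\mu)$. By Lemma 4,

$$S_i^*=\lambda_+i+o(i),\qquad S_{-i}^*=\lambda_-i+o(i).\tag{15}$$

Fix $0<\kappa\le1$, put $r=e^{-\kappa N}$, and let $|p-p_*|\le3r$. Consider an orbit that starts within $r$ of $x^*_{-N}$ at time $-N$. Its distance from $x^*$ obeys Eq. (14), with $p'=p_*$ and $a_i=e^{S^*_{i+1}-S^*_i}+Cr^{1/2}$, while it is below $r^{1/2}$. By Eq. (15), products of consecutive $a_i$ on $[-N,0]$ are at most $e^{o(N)}$. So the distance stays below $re^{o(N)}$ up to time $0$, and the two profiles agree there to $o(1)$. The same holds backward from time $N$.

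Define

$$U(p)=f_p^{-N,0}(x^*_{-N}),\qquad V(p)=f_p^{N,0}(x_N^*),\qquad G=U-V.$$

Then $G(p_*)=0$, and the chain rule gives

$$\nabla G=M+o(1),\qquad M=(M_\theta,M_\mu)=\sum_{i\in\mathbb Z}e^{-S^*_{i+1}}\nabla_pF(\zeta+i\alpha,x_i^*;\mu).\tag{16}$$

Note that $M_\mu>0$. The orbits through $U$ and $V$ stay within $r^{1/4}$ of $x^*$ for a further $\gamma N$ steps past time $0$, where $\gamma=\kappa/(5\Lambda)$. By Lemma 4, both $[-N,0]$ and $[0,N]$ are $o(N)$-regular for $p$.

**Lemma 5.** *We have $M_\theta\ne0$. The set $\mathcal C$ is finite, and every valley of large width $w$ has its phase within $Ce^{-cw}$ of $\mathcal C$.*

*Proof.* Take $\kappa=\min(1,\lambda/(4\Gamma))$, and suppose $M_\theta=0$. For each $|\theta-\zeta|\le r$, Eq. (16) gives a bias $\mu'=\mu+o(r)$ with $G(\theta,\mu')=0$. The orbit through $U=V$ has $S_i\ge-1$ for $|i|\le N$. By Lemma 4 with $N/\Gamma$ in place of $N$, it produces an $o(r)$-slip.

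An arc of length $2r$ therefore lies in $R(2N+1,o(r))$. Its first $2N+1$ rotates are disjoint by (D). This contradicts the bound stated after Eq. (11).

Next let $\theta\ne\zeta$ be close to $\zeta$, and choose $N$ with $e^{-\kappa}r<|\theta-\zeta|\le r$. Suppose $\theta$ carries a valley of width $w\ge\Gamma N$. By Lemma 4, its orbit shares $A_{-N/2}$ with $U$ and shares $B_{N/2}$ with $V$. Then $|G|\le e^{-\lambda N/2+o(N)}=o(r)$, whereas Eq. (16) gives $|G|\ge cr$. Hence $w<\Gamma N$, that is, $|\theta-\zeta|\le Ce^{-cw}$.

In particular $\zeta$ is isolated in $\mathcal C$, so $\mathcal C$ is finite. By compactness, all sufficiently wide valleys lie in the neighbourhoods just considered. ∎

Let $K$ be the number of rotation orbits that meet $\mathcal C$. Choose representatives $\zeta_1,\dots,\zeta_K\in\mathcal C$, and put $\nu_i=M_\mu/M_\theta$ at $\zeta_i$. By Lemma 4, each $\zeta_i$ has an exponentially small slip in every long window centred on it. Condition (N) and the persistence of slips therefore give

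$$d(\zeta_i+j\alpha,\zeta_{i'}+j'\alpha)\ge c(1+|j-j'|)^{-D}\qquad\text{for }(i,j)\ne(i',j').\tag{17}$$

The spike $j$ steps after a crossing is described by

$$Y_j(p)=f_p^{0,j}(U(p)),\qquad W_j(p)=f_p^{0,j}(x_0^*+\tfrac12).$$

In the next lemma, $S$ is the profile through $U(p)$. We assume that $j\ge\kappa'N$, where $\kappa'=\kappa(1+2/\lambda_+)$, and that $\kappa$ and $j/N$ are below a small constant depending on the system and on $k$.

**Lemma 6.**

*(i) $\nabla Y_j=e^{S_j}(M+o(1))+O(e^{o(N)})$. Also $S_j\le\lambda_+j+o(N)$ and $\sum_{i=-N}^je^{S_j-S_i}\le Ce^{S_j}+e^{o(N)}$.*

*(ii) $|\nabla W_j|\le e^{o(N)}$ and $|Y_j-W_j+\mathbf 1_{G<0}|\le1$. If $|G|\ge e^{-\lambda_+t}$ with $t\le j$, the last bound improves to $e^{-\lambda_-(j-t)+o(N)}$.*

*(iii) Let $e^{\kappa N-\lambda_+j}\le r'\le r$ and $|\mu'-\mu|=o(r')$. Let $I$ be an interval about $\zeta$ whose ends are between $r'/2$ and $2r'$ from $\zeta$. Then $\int_Ie^{S_j}d\theta=1/|M_\theta|+o(1)$.*

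*(iv) For $\mu'\in Q_k$ with $|\mu'-\mu|\le r$,*

$$\int_{|\theta-\zeta|\le2r}d\big(\varphi_{\mu'}(\theta+j\alpha),Y_j(p)\big)\,d\theta\le e^{-cN}.$$

*Proof.* (i) We have $\nabla Y_j=\sum_{i=-N}^{j-1}e^{S_j-S_{i+1}}\nabla_pF$. For $i<\gamma N$ the orbit follows $x^*$, and these terms give $e^{S_j}(M+o(1))$. For $\gamma N\le i\le j$, the tent shape gives $S_i\ge\min(S_{\gamma N},S_j)-o(N)$. Each such term is therefore at most $e^{o(N)}(e^{S_j-\lambda_+\gamma N}+1)$. The two other bounds follow from the same estimates and the tent shape.

(ii) The orbit through $V$ rises throughout $[0,N]$, so it lies in $B_t$ for $t\le3N/4$. By Eq. (13), every point farther than $e^{-\lambda_+t+o(N)}$ from $V$ lies in $A_t$.

In particular $x_0^*+\frac12\in A_t$ for some $t=o(N)$. Its profile therefore never rises by more than $o(N)$, which bounds $\nabla W_j$.

Both $U+\mathbf 1_{G<0}$ and $x_0^*+\frac12$ lie in $[V,V+1)$, so their images differ by at most $1$. If $|G|\ge e^{-\lambda_+t}$, the interval between them lies in $A_{t+o(N)}$, and Eq. (13) gives the improved bound.

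(iii) At the ends of $I$, $G$ has opposite signs and size comparable to $r'$. By (ii), $Y_j$ changes by $\operatorname{sgn}M_\theta+o(1)$ across $I$. Now integrate (i) over $I$.

(iv) The arc of radius $r$ about $x^*_{-N}$ ends within $e^{-\lambda_-N+\Lambda j+o(N)}$ of $Y_j$. Apply Eqs. (5) and (6). ∎

The spikes must now be added up. Fix a small $\epsilon$ and a large $b$, let $\ell\to\infty$, and put $n=\lceil b\ell\rceil$. Take $N=\lceil b'\ell\rceil$, with $b'$ so large that Lemma 6 allows $j\le2n+1$ and the error in (iv) is at most $e^{-b\ell}$. Then take $\kappa$ so small that $\kappa'N\le\epsilon\ell$ and $r\ge e^{-c\epsilon\ell}$, with $c$ from Lemma 5.

The *spikes* $I_{i,j}$ are the arcs of radius $r$ about $\zeta_i+j\alpha$, for $\epsilon\ell\le j\le2n$. They are disjoint by Eq. (17). Along the orbit of $\varphi(\theta)$, put $H_J(\theta)=\sum_{j=0}^Je^{-S_{-j}}$.

**Lemma 7.** *Outside the spikes and an exceptional set of measure at most $Ce^{-cn}$, the profile along $\varphi$ never rises by more than $2\Lambda\epsilon\ell$ within $[-n,0]$, and $H_n\le H_{C\epsilon\ell}+1$. Moreover $\int H_J\,d\theta\le CJ$ for $J\ge1$. The constants do not depend on $\epsilon$ or $b$.*

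*Proof.* For $t\in[-n,0]$, let $t^-$ be a time at which the profile is least on $(-\infty,t]$. It exists for almost every $\theta$, and is a valley of width $t-t^-$.

If $t^-<-3n/2$, this width is at least $|t^-|/3$. By Lemma 5, all such phases together have measure at most $Ce^{-cn}$. If $t^-\ge-3n/2$ and $t-t^-\ge2\epsilon\ell$, Lemma 5 puts $\theta$ in a spike. For all other phases, every rise is at most $2\Lambda\epsilon\ell$.

For those phases, both tents of Lemma 3 on $[-n,0]$ have rising parts of length $O(\epsilon\ell)$. So $-S_{-j}\le C\epsilon\ell-\lambda_-j$ for $0\le j\le n$, which gives the bound on $H_n$.

For the last claim, take $\ell=J$, fix $\epsilon$ with $C\epsilon\le1/2$, and fix $b$ large. Outside the spikes and the exceptional set, $H_J\le H_{J/2}+1$. The exceptional set contributes at most $1$ to the integral, since $H_J\le(J+1)e^{\Lambda J}$.

As a function of the point in the fibre, $H_J$ has Lipschitz constant at most $e^{3\Lambda J}$ for large $J$. By Lemma 6(iv), we may thus replace $\varphi$ by $Y_j$ on each spike. Parts (i) and (iii) then bound the integral over that spike by $C$. There are $O(J)$ spikes, so $\int H_J\le\int H_{J/2}+CJ$. Iteration gives the claim. ∎

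To prove Eq. (8), put $\mathbf h=(\delta,\eta)$ and $\ell=\ln(1/h)$. First let $\theta$ lie outside the spikes and the exceptional set. Start the response within $h$ of the drive at time $-n$. While their distance is at most $h^{1/2}$, it obeys

$$e_{t+1}\le(e^{S_{t+1}-S_t}+Ch^{1/2})e_t+Ch.$$

Hence $e_t\le Ch\sum_{i=-n}^te^{S_t-S_i}$, and Lemma 7 keeps this below $h^{1/2}$ when $\epsilon$ is small. By Eq. (6),

$$d\big(\varphi_{\mu+\eta}(\theta+\delta),\varphi(\theta)\big)\le ChH_n(\theta)+h^{-1}\xi_n(\theta+\delta,\mu+\eta).\tag{18}$$

For large $b$, both the integral of the last term and the measure of the exceptional set are at most $h^3$. By Lemma 7, the complement of the spikes contributes $O(\epsilon h\ell)$ to $\mathcal E$.

On $I_{i,j}$, Lemma 6(iv) replaces the two attractors by $Y_j(p)$ and $Y_j(p+\mathbf h)$, where $p=(\theta,\mu)$ and $|\theta-\zeta_i|\le r$. Part (i) gives

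$$Y_j(p+\mathbf h)-Y_j(p)=(M\cdot\mathbf h+o(h))\int_0^1e^{S_j(p+s\mathbf h)}ds+O(he^{o(\ell)}).\tag{19}$$

By part (iii), the integral of its absolute value over the spike is $|\delta+\nu_i\eta|+o(h)$. This is an upper bound for the contribution of every spike.

For $j\le(1-\epsilon)\ell/\lambda_+$, part (i) shows that the difference in Eq. (19) is $o(1)$. Its absolute value is then the distance on the circle, and the upper bound is attained.

For $j\ge(1+\epsilon)\ell/\lambda_+$, the contribution is $o(h)$. To see this, put $\epsilon'=\epsilon\lambda_-/(6\lambda_+)$ and $r'=h^{1-\epsilon'}$. Applying part (iii) with both $r$ and $r'$ shows that the region $|\theta-\zeta_i|>r'$ contributes $o(h)$. The set where $|G(p)|$ or $|G(p+\mathbf h)|$ is below $h^{1+\epsilon/2}$ has measure $o(h)$. On the rest, part (ii) gives $d(Y_j(p+\mathbf h),Y_j(p))\le Ch^{2\epsilon'}$, and $r'h^{2\epsilon'}=o(h)$.

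Only $O(\epsilon\ell)$ values of $j$ lie between these two ranges. Summing gives

$$\mathcal E=\frac\ell{\lambda_+}\sum_i|\delta+\nu_i\eta|+O(\epsilon h\ell)+o(h\ell).$$

Since $\epsilon$ is arbitrary, Eq. (8) follows.

The relations among the $\nu_i$ come from counting turns with sign. Write $\varphi_{\mu+\eta}(\theta+\delta)=\varphi(\theta)+w(\theta)$ modulo $1$, and choose the real number $w$ nearest to a model value. That value is $0$ off the spikes, and $Y_j(p+\mathbf h)-Y_j(p)$ at the corresponding point of $I_{i,j}$. By Lemma 6(ii), $w$ is bounded. The function

$$\iota(\theta)=F(\theta+\delta,\varphi(\theta)+w(\theta);\mu+\eta)-F(\theta,\varphi(\theta);\mu)-w(\theta+\alpha)$$

is bounded and integer-valued. Summing it along an orbit shows that its mean is $\rho(\mu+\eta)-\rho(\mu)$.

In this paragraph we discard sets of measure $o(h)$. By Eq. (18), Lemma 6(iv) and Markov's inequality, $w$ is within $o(1)$ of its model value, and $\varphi$ is within $o(1)$ of $Y_j$ on the spikes. The model value on the first spike of each family is $o(1)$, and the dynamics carries the model values of one spike to those of the next. So $\iota$ vanishes except on the last spikes $I_{i,2n}$. There Lemma 6(ii) gives $\iota=\mathbf 1_{G(p)<0}-\mathbf 1_{G(p+\mathbf h)<0}$.

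The mismatch moves the zero of $G$ by $-(\delta+\nu_i\eta)+o(h)$. Therefore

$$\rho(\mu+\eta)-\rho(\mu)=\sum_{i=1}^K(\operatorname{sgn}\nu_i)(\delta+\nu_i\eta)+o(h).\tag{20}$$

Setting $\eta=0$ gives $\sum\operatorname{sgn}\nu_i=0$, so $K$ is even. Setting $\delta=0$ gives $\rho'(\mu)=\sum|\nu_i|$. This completes (b).

For (c), suppose $K=0$. Valleys then have bounded width, so rises of the profile along $\varphi$ are bounded. Lemma 3 gives a fixed $j$ with $S_j\le-1$ almost everywhere on $\varphi$. If instead $\varphi$ is continuous, unique ergodicity of the rotation gives the same conclusion.

In either case, the recursion leading to Eq. (18) keeps the distance below $C|\delta|$ for all time when $\eta=0$. Letting $n\to\infty$ in Eq. (6) gives $d(\varphi(\theta+\delta),\varphi(\theta))\le C|\delta|$ almost everywhere. So $\varphi$ agrees almost everywhere with a Lipschitz function, and Eq. (8) forces $K=0$. The theorem is proved. ∎

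As an example with an explicit constant, take the equation $u_{n+1}+u_{n-1}+v(\theta_n)u_n=Eu_n$, with $v$ real analytic and nonconstant. The variable $z_n=\tan\pi x_n=u_n/u_{n-1}-E/2$ obeys

$$z_{n+1}=\frac E2-v(\theta_n)-\frac1{z_n+E/2}.\tag{21}$$

This has the form of Eq. (1) with $\mu=E$, and the shift by $E/2$ makes $\partial_\mu F$ strictly positive. The profile is $S_i=2\ln(\|\mathbf u_0\|/\|\mathbf u_i\|)$, where $\mathbf u_i=(u_i-\frac E2u_{i-1},u_{i-1})$. If the Lyapunov exponent $L(E)$ of the linear equation is positive, (S) holds with $\lambda_\pm=2L(E)$. Let $\omega(E)$ be Avila's acceleration [17], the initial slope of $L$ in the imaginary part of the phase, divided by $2\pi$.

**Corollary.** *Let $\alpha$ be any Diophantine frequency. For almost every $E$ in the spectrum with $L(E)>0$, the conclusions of the theorem hold with $K=2\omega(E)$, and*

$$\mathcal E(\delta,0)\sim\frac{\omega(E)}{L(E)}\,|\delta|\ln\frac1{|\delta|}.\tag{22}$$

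*Proof.* We use Theorem 1.2 of [10]. It states that, outside a set of such energies of Hausdorff dimension zero, there are $2\omega(E)$ phases $\vartheta_i$ with the following properties. A nonzero polynomially bounded solution exists exactly when $\theta\in\bigcup_i(\vartheta_i+\alpha\mathbb Z)$. Every such solution decays at rate $L(E)$ in both directions. Finally, $d(\vartheta_i,\vartheta_{i'}+j\alpha)\ge c(1+|j|)^{-C}$ for $i\ne i'$.

Thus $\mathcal C$ is finite, $K=2\omega(E)$, and Eq. (15) holds. Since (R) holds for almost every $E$, only (N) needs checking.

Equation (16) used only Eq. (15), and here $M_\theta$ is a nonzero multiple of $\sum_iv'(\zeta+i\alpha)u_i^2$. A Möbius map with large derivative $T$ at a point sends an arc of length $O(T^{-1/2})$ about that point onto the complement of an arc of length $O(T^{-1/2})$. So Lemma 2 supplies the slip in the proof of Lemma 5 without using Lemma 4. That proof again gives $M_\theta\ne0$.

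Consider a valley of large width $w$ at $(\theta,E')$, with $E'$ near $E$. By compactness, $\theta$ is near some $\zeta\in\mathcal C$, and the normalized solution is pointwise near the eigenfunction $u$. Green's identity for these two solutions on $|i|<w$ gives

$$(\theta-\zeta)\Big(\sum_iv'(\zeta+i\alpha)u_i^2+o(1)\Big)=O\big(|E'-E|+e^{-L(E)w/2}\big).\tag{23}$$

Now suppose $[0,n]$ has an $\eta$-slip. Let $Z\ge0$ be the greatest depth by which a profile dips below both its end values, among energies within $\eta$ of $E$. Then $\partial_Ef^{0,n}\le Cne^Z(e^{S_n}+1)$, and $\int e^{S_n}dx=1$. Integrating over $x$ and the energy gives $1\le C\eta ne^Z$. So the window contains a valley of width at least $\Lambda^{-1}\ln(1/(Cn\eta))$.

For $n=\lfloor j^{1/D}\rfloor$ and $\eta=j^{-D}$, Eq. (23) places this valley within $j^{-cD}$ of $\mathcal C$. Two such slips $j$ steps apart contradict either (D) or the separation of the $\vartheta_i$, once $D$ is large. ∎

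For the Harper map, $v=2g\cos2\pi\theta$ with $g>1$, the spectrum has positive measure [18], and on it $\omega=1$ and $L=\ln g$ [17]. At the golden mean and almost every energy in the spectrum, the error is therefore asymptotic to $|\delta|\ln(1/|\delta|)/\ln g$.

The results concern first-order oscillators with static mismatch. They do not cover the inertial SQUID of [2], or fluctuating parameters. For a general nonlinear map at a prescribed frequency, (N) remains a hypothesis. The bias law is proved along a set of density one, whereas the phase law is an ordinary limit. Within this scope, replacing a smooth carrier by a strange one costs exactly one logarithm in synchronization error. Its coefficient is set by the repeller, and for a bias error in Eq. (2) it is the differential resistance $\rho'(\mu)$ divided by $\lambda_+$.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

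[2] R. Ramaswamy, Phys. Rev. E **56**, 7294 (1997); arXiv:chao-dyn/9709026.

[3] C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, Physica D **13**, 261 (1984).

[4] J. Stark, Ergodic Theory Dynam. Systems **19**, 155 (1999).

[5] A. S. Pikovsky and U. Feudel, Chaos **5**, 253 (1995); P. Glendinning, T. Jäger and G. Keller, Nonlinearity **19**, 2005 (2006).

[6] L.-S. Young, Ergodic Theory Dynam. Systems **17**, 483 (1997); K. Bjerklöv, *ibid.* **25**, 1015 (2005).

[7] T. Jäger, Commun. Math. Phys. **289**, 253 (2009); arXiv:1102.4443.

[8] K. Rajasekar, arXiv:2611.30217.

[9] P. Duarte and S. Klein, arXiv:1507.02972; arXiv:1410.0909.

[10] L. Ge and S. Jitomirskaya, arXiv:2612.25132.

[11] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[12] F. Wegner, Z. Phys. B **44**, 9 (1981).

[13] J. Bourgain and M. Goldstein, Ann. of Math. **152**, 835 (2000).

[14] E. R. Pujals and F. Rodriguez Hertz, J. Mod. Dyn. **1**, 615 (2007).

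[15] C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999).

[16] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, New York, 1974), Chap. 2, Sec. 3.

[17] A. Avila, Acta Math. **215**, 1 (2015).

[18] D. J. Thouless, Phys. Rev. B **28**, 4272 (1983).
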